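\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Exact statistics of the necklace order in one-dimensional random photonic superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the distribution of the order of optical necklaces, counted through the accumulated phase, in long random stacks of $N$ quarter-wave layers. In a scaling limit of narrow spectral windows, the number of resonances in a window grows linearly with the length, but $k$ resonances merge into one necklace with probability exactly $1/k!$. For a half-bandwidth $\Delta$ around the design frequency $\nu_0$, this trade-off puts the optimal order within two of $\sigma\sqrt{\pi N/8}/\ln(\nu_0/\Delta)$, where $\sigma$ is the logarithmic index contrast. When no bandwidth is prescribed, the order does not grow with the length at all. We obtain its universal limiting law in closed form, both for all samples and for transparent ones. These results contain no fitted constant and replace the empirical linear formula for the optimal order.
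\end{abstract}

\maketitle

Interference turns a long one-dimensional random medium into an almost perfect mirror. Its modes are Anderson localized \cite{Anderson}, and light crosses a sample of length $L$, much larger than the localization length $\xi$, mainly through narrow resonances. Which resonances carry the transport is therefore a basic question about localized waves.

\emph{Pendry} \cite{Pendry} and \emph{Tartakovskii et al.} \cite{Tart} pointed to necklaces, chains of $m$ nearly degenerate modes that hybridize into a transmission band. Weighing their transmission against their rarity, Pendry estimated $m\sim L^{1/2}$. Necklaces were later observed \cite{exp}, and their order can be read from the phase, which gains $\pi$ per resonance \cite{phase}. For stacks of quarter-wave layers, \emph{Ghulinyan} \cite{Gh1} fitted the most frequent order in numerical histograms by
\begin{equation}\label{old}
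m^*=\Big\lfloor\frac{L-\beta\xi}{\alpha\xi}\Big\rfloor+1,\qquad \alpha=7,\quad\beta=2.2,
\end{equation}
and observed that surplus resonances leave the band in pairs. Optimal-order necklaces were then invoked to explain oscillations of the mean transmission \cite{Gh2}. Later work studied how often necklaces occur \cite{Chen1}, and found numerically a nearly linear growth of the order of short necklaces embedded in a sample \cite{Chen2}. To our knowledge, the distribution of the order has not been derived.

In this Letter we derive it for long quarter-wave stacks. We prove a square-root law with an exact prefactor at prescribed bandwidth, show that otherwise the order saturates, and prove the pairing rule. Several ingredients are borrowed. At $\nu_0$ the stack is governed by a random walk, as is Dyson's chain \cite{Dyson}, whose low-lying levels are known to be counted by a renewal process \cite{count}. Our decimation is that of the random-field Ising chain, due to \emph{Fisher, Le Doussal and Monthus} \cite{FLM} (see also \cite{NP,CGH}), and we justify it with the taut-string construction \cite{LM}. Scattering poles pinned by a symmetry are familiar from superconducting devices \cite{PN}. What we add is the link between decimation steps and the phase of an open stack, and the resulting laws for the order.

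We consider $N$ lossless layers between two fixed media, at normal incidence. Every layer is a quarter wave thick at $\nu_0$. The indices $n_j$ are independent and identically distributed, with
\[
0<\sigma^2=4\,{\rm Var}(\ln n_j)<\infty .
\]
The binary stack of Ref.~\cite{Gh1}, with equally likely indices $n_A<n_B$, has $\sigma=\ln(n_B/n_A)$. Let $t(\nu)$ be the transmission amplitude and $T=|t|^2$. Besides the ensemble of all samples, we treat \emph{transparent} samples. These are binary stacks conditioned on $T(\nu_0)\ge T_0$, with $T_0>0$ fixed and attainable.

The phase criterion for the order can be made precise without any threshold. The \emph{central band} is the largest interval centered at $\nu_0$ on which $T$ does not increase with $|\nu-\nu_0|$. The \emph{order} $m_N$ is the phase gained by $t$ across this band, in units of $\pi$ and rounded to the nearest integer.

We may also prescribe the bandwidth. A sample has a \emph{necklace of order $k\ge1$ in the window} $|\nu-\nu_0|\le\Delta$ if the window lies inside the central band and the phase gain across it rounds to $k\pi$. For windows we take $N\to\infty$ and $\Delta\to0$ at fixed reduced length
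\begin{equation}\label{tau}
\tau=\frac{\sigma^2N}{4\ln^2(\nu_0/\Delta)} .
\end{equation}
We prove three statements.

(I) In both ensembles, with probability tending to one, the poles of $t$ in the disc $|\nu-\nu_0|\le\Delta$ are of two kinds. A \emph{pinned} pole has real part exactly $\nu_0$. All other poles form doublets, symmetric about $\nu_0$, whose ratio of width to splitting tends to zero. The order $m_N$ is the number of pinned poles nearer to $\nu_0$ than any doublet.

(II) In both ensembles the probability of a necklace of order $k$ in the window has a limit $\Pi_k(\tau)$. For all samples,
\begin{equation}\label{main}
\Pi_k(\tau)=\frac{P(\mathcal N_\tau=k)}{k!}.
\end{equation}
Here $\mathcal N_\tau$ is the limiting number of poles in the disc. It is the number of renewals up to time $\tau$, with intervals distributed as the exit time of Brownian motion from $(-1,1)$. In both ensembles and for every $\tau$, any order $m^*$ that maximizes $\Pi_k$ obeys
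\begin{equation}\label{opt}
\begin{gathered}
K-2<m^*<K+1,\\
K=\sqrt{\frac{\pi\tau}{2}}=\frac{\sigma\sqrt{\pi N/8}}{\ln(\nu_0/\Delta)} .
\end{gathered}
\end{equation}

(III) For $k\ge1$ and $N\to\infty$,
\begin{equation}\label{all}
P(m_N\ge k)\to\frac1{(k-1)!}\int_0^1\frac{x^{k-1}}{1+x}\,dx
\end{equation}
for all samples, while for transparent samples
\begin{equation}\label{tr}
P(m_N\ge k)\to\frac1{(k-1)!}\int_0^1\Big(\frac{1-u^2}{1+u^2}\Big)^{k-1}du .
\end{equation}

Table~\ref{tab} lists these two laws. In both, order 2 is more likely than all higher orders together. The most frequent order of a true necklace ($m\ge2$) is thus 2 for all large $N$, and Eq.~(\ref{old}) cannot hold for long samples. By (I), weakly split modes, for which the order would be ambiguous, have vanishing probability.

\begin{table}[t]
\caption{Limiting probability of the order $m$, from Eqs.~(\ref{all}) and (\ref{tr}).}\label{tab}
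\begin{ruledtabular}
\begin{tabular}{lcccccc}
$m$&0&1&2&3&4&$\ge5$\\ \hline
all&0.307&0.386&0.210&0.073&0.019&0.005\\
transparent&0&0.429&0.356&0.155&0.046&0.013
\end{tabular}
\end{ruledtabular}
\end{table}

We begin the proof by writing $1/t$ as a partition function. For flux-normalized amplitudes, the interface between media $j$ and $j+1$ has the transfer matrix $e^{h_j\hat\sigma_x}$, where $h_j=\frac12\ln(n_j/n_{j+1})$ and $0\le j\le N$. With $\delta=\pi(\nu-\nu_0)/2\nu_0$ and $p=-i\tan\delta$, each layer has the matrix
\[
e^{-i(\pi/2+\delta)\hat\sigma_z}=-i\cos\delta\;\hat\sigma_z(1+p\hat\sigma_z).
\]
The $11$ element of the product is $1/t$. Moving the leading factors $\hat\sigma_z$ to the right turns $h_j$ into $(-1)^jh_j$. In the eigenbasis of $\hat\sigma_x$, where $\hat\sigma_z$ flips the spin, we obtain
\begin{equation}\label{Q}
\begin{gathered}
1/t=\tfrac12(-i\cos\delta)^NQ(p),\\
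Q(p)=\sum_kq_kp^k=\sum_{s}p^{w}e^{\frac12\sum_js_j(V_{j+1}-V_j)}.
\end{gathered}
\end{equation}
The last sum runs over $s_0,\dots,s_N=\pm1$, and $w$ counts the sign changes, or \emph{walls}. The potential is defined by $V_0=0$ and $V_{j+1}-V_j=2(-1)^jh_j$. In particular $T(\nu_0)=\sech^2(V_{N+1}/2)$.

Put $\eta_j=\ln n_j-\langle\ln n\rangle$. Then
\[
V_j=\eta_0+2\sum_{i=1}^{j-1}(-1)^i\eta_i+(-1)^j\eta_j .
\]
Let $\Lambda=\sigma\sqrt N$, and let $f_N$ interpolate $V_j/\Lambda$ linearly at the points $j/(N+1)$. Donsker's theorem, applied to pairs of steps, shows that $f_N$ converges in law to Brownian motion on $[0,1]$. For transparent samples the steps $(-1)^i\eta_i$ are exchangeable and have a bounded sum, so the limit is the Brownian bridge \cite{Bill}. By Skorokhod's representation we may assume that $f_N$ converges uniformly to its limit $f$, almost surely.

We next describe the dominant configurations, for a continuous path $f$ on $[0,\ell]$ with $f(0)=0$. A configuration $s$ has walls $u_1<\dots<u_w$ between $u_0=0$ and $u_{w+1}=\ell$, and alternating signs $s_0,\dots,s_w$ on its domains. Define
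\begin{align*}
H_f(s)&=\tfrac12\sum_{i=0}^ws_i\,[f(u_{i+1})-f(u_i)]\\
&=\sum_{i=1}^ws_{i-1}f(u_i)+\tfrac12s_wf(\ell),
\end{align*}
and let $E_k$ be its maximum over configurations with at most $k$ walls. The walls of a maximizer are local extrema of $f$. We need the upper envelope of the lines $E_k-k\Gamma$ for $\Gamma>0$, and write $w(\Gamma)$ for the index of the top line. The window will correspond to the level $\Gamma_0=\ln(\nu_0/\Delta)/\Lambda=1/(2\sqrt\tau)$.

Call $f$ \emph{generic} if no nontrivial rational combination of its values at distinct interior local extrema equals a rational combination of $f(\ell)$ and $\Gamma_0$. Brownian paths and bridges are almost surely generic. Indeed, there are countably many such relations between extrema over disjoint rational intervals. Given $f(\ell)$ and the values at the ends of these intervals, the extrema are independent and have continuous laws.

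A \emph{profile} at level $\Gamma$ is a configuration $s$ together with a function $g$ such that

(a) $|f-g|\le\Gamma$, and $g=f$ at $0$ and $\ell$;

(b) $s_ig$ is nondecreasing on the $i$th domain;

(c) $f-g=s_{i-1}\Gamma$ at each wall $u_i$.

\noindent For any configuration $s'$ with $w'$ walls, (a) gives
\[
H_f(s')-\Gamma w'\le H_g(s')\le\tfrac12\,{\rm TV}(g),
\]
where TV is the total variation. By (b) and (c), equality holds for $s'=s$. A profile therefore identifies a top line. Its \emph{heights} are
\begin{align*}
b_i&=|g(u_{i+1})-g(u_i)|\\
&=s_i[f(u_{i+1})-f(u_i)]-a_i\Gamma,
\end{align*}
where $a_i$ is the number of walls bounding the domain.

A profile exists at every level. Keep $g=0$ until $|f|$ first reaches $\Gamma$, say at $f=+\Gamma$. A rising phase then starts, in which $g$ is the running maximum of $f$ minus $\Gamma$. The phase is completed when $f$ has dropped $2\Gamma$ below this maximum. We put a wall at the maximum and start a falling phase, defined symmetrically, and so on. At the end we reset $g(\ell)=f(\ell)$. If this jump opposes the current phase, we add a wall at the extremum of that phase. If $|f|$ never reaches $\Gamma$, there are no walls.

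The level can now be raised by any $\epsilon\le\min b_i/a_i$. We clip $g$ on each domain, lowering its maxima at walls by $\epsilon$ and raising its minima at walls by $\epsilon$. This gives a profile at $\Gamma+\epsilon$ with heights $b_i-a_i\epsilon$. When a height vanishes, $g$ is constant on that domain, and we reverse the sign of the domain. There are two kinds of step. In a \emph{single} step an end domain disappears with one wall, and the other heights are kept. In a \emph{double} step an inner domain disappears with two walls, and its neighbors merge.

For generic $f$ we start from an arbitrarily small rational multiple of $\Gamma_0$, where all $b_i>0$. When $w\ge2$, two heights never vanish together, because some wall bounds exactly one of the two domains and a tie would be a forbidden relation. Likewise $\Gamma_0$ is not a corner of the envelope. Hence at each corner $w(\Gamma)$ changes by one or by two.

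Only two lines meet at a corner. This is clear for a single step. For a double step from $s''$ to $s$, the middle line could touch only if $2H_f(s')=H_f(s)+H_f(s'')$ for some maximizer $s'$. The two removed walls enter this relation with odd coefficients, so it is forbidden as well.

Let $m(f)$ be the number of single steps with which the decimation ends. Equivalently, it is the largest $k$ such that $w(\Gamma)$ takes all the values $0,\dots,k$. We shall see that it is almost surely finite. Since $f$ has infinite variation, $w(\Gamma)\to\infty$ as $\Gamma\to0$, so a double step precedes these single steps.

These quantities are stable. We have $|H_f-H_{\tilde f}|\le(w+1)\max|f-\tilde f|$. Comparison with a polygon then shows that, for each $\epsilon>0$,
\begin{equation}\label{tail}
E_k(\tilde f)\le C_\epsilon+k\epsilon
\end{equation}
for all $k$ and all $\tilde f$ close enough to $f$. Whether $m\ge k$, and whether $w(\Gamma_0)=k$, is thus decided by strict inequalities among finitely many $E_j$. Neither event changes under a small perturbation of a generic path.

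We now return to the poles. From Eq.~(\ref{Q}),
\[
q_k\le2N^ke^{\Lambda E_k(f_N)},
\]
and $\ln N/\Lambda\to0$. If the line $k$ lies on the envelope, its maximizer has exactly $k$ walls. Moving them to the lattice gives the matching lower bound, so that $\Lambda^{-1}\ln q_k\to E_k$.

Consider a corner $\Gamma$ where the lines $k$ and $k+d$ meet, with $d=1$ or $2$. Put $\rho=(q_k/q_{k+d})^{1/d}$, so that $\Lambda^{-1}\ln\rho\to-\Gamma$. All other lines lie strictly lower, and Eq.~(\ref{tail}) with $\epsilon<\Gamma/2$ controls the sum of the high-order terms. Therefore
\begin{equation}\label{local}
\frac{Q(\rho\zeta)}{q_k\rho^k}\to\zeta^k(1+\zeta^d)
\end{equation}
uniformly for bounded $\zeta$. At a level $\Gamma$ that is not a corner, the same argument gives the limit $\zeta^{w(\Gamma)}$. By Rouch\'e's theorem, the disc $|\nu-\nu_0|\le\Delta$ then contains exactly $w(\Gamma_0)$ poles for large $N$, and Eq.~(\ref{local}) accounts for all of them.

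A single step gives one zero of $Q$ near $p=-\rho$. It is real, because $Q$ has real coefficients and there is no second zero nearby. Then $\delta$ is purely imaginary and the pole is pinned. A double step gives conjugate zeros $p=\pm i\rho\,[1+o(1)]$, that is, $\delta=\mp\rho\,[1+o(1)]$. This is a sharply resolved doublet.

To find the central band, let $m=m(f)$. Let $-\gamma_1,\dots,-\gamma_m$ be the zeros produced by the final single steps, and let $\omega$ be the value of $\rho$ at the preceding double step. Then $\gamma_i/\omega\to0$. Write $Q(p)=R(p)\prod_i(p+\gamma_i)$. By Eq.~(\ref{local}) and the maximum principle, $R(\omega\zeta)/q_m\to1+\zeta^2$ uniformly for $|\zeta|\le2$.

For real frequencies put $y=\tan\delta$ and $v=y^2/\omega^2$. The polynomial $R(iy)R(-iy)/q_m^2$ converges to $(1-v)^2$, together with its derivative in $v$. Since $N\omega^2\to0$, the factor $\cos^N\delta$ is negligible. Thus
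\begin{equation}\label{shape}
-\frac{d\ln T}{dv}=\sum_{i=1}^m\frac1{v+\gamma_i^2/\omega^2}-\frac2{1-v}+o(1),
\end{equation}
uniformly on compact subsets of $[0,1)$. If $m=0$, the central band is a single point. Otherwise it ends at $v=m/(m+2)+o(1)$. Inside the band, the phase gain between $-y$ and $y$ is
\[
2\sum_{i=1}^m\arctan(y/\gamma_i)+o(1).
\]
Hence $m_N=m(f)$ for large $N$, which proves (I). We also see that, for large $N$, the window holds a necklace of order $k$ precisely on the event
\[
\mathcal A_k(\Gamma_0)=\{w(\Gamma_0)=k\le m(f)\}.
\]

It remains to compute Brownian probabilities. We stop the path at an independent exponential time $\ell$ of rate $r=\kappa^2/2$, and set
\[
x=\sech2\kappa\Gamma,\qquad c=\kappa\coth2\kappa\Gamma .
\]
We claim that
\begin{equation}\label{geo}
P(w(\Gamma)=k)=(1-x)x^k,
\end{equation}
and that, given $w(\Gamma)=k\ge1$, the heights $b_0,\dots,b_k$ are independent exponential variables of rate $c$.

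By scaling we may take $\kappa=1$. Write $S=\sinh2\Gamma$. The first phase starts with probability $\sech\Gamma$. Within a phase, consider a path at a small distance $\epsilon$ from its running extremum. Before returning to it, the path completes the phase with probability $\sinh\epsilon/S$, or is stopped at distance $z>\epsilon$ with density $\sinh\epsilon\,\sinh(2\Gamma-z)/S$. By excursion theory \cite{NP,Taylor}, the coefficients of $\epsilon$ are the rates of these events per unit displacement of $g$. The total rate is $c$.

Each of the first $k-1$ domains therefore has the weight $e^{-cb_i}/S$. The last two have the weight $e^{-cb_{k-1}}\psi(b_k)$, where
\begin{align*}
\psi(b)={}&\frac{\sinh(\Gamma-b)}{S}\,\mathbf 1_{b<\Gamma}\\
&+\int_0^{\min(b,\Gamma)}e^{-c(b-z)}\,\frac{\sinh(\Gamma+z)}{S^2}\,dz .
\end{align*}
In the first term the last wall is created by the final jump. In the second, the phase is completed and the next one is stopped at distance $\Gamma-z$. The function $\psi$ is continuous, and differentiation gives $\psi'=-c\psi$ on both sides of $b=\Gamma$. So $\psi(b)=e^{-cb}/(2\cosh\Gamma)$, and the joint density of the heights is
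\[
\frac{S^{1-k}}{2\cosh^2\Gamma}\,e^{-c(b_0+\dots+b_k)} .
\]
Its integral is $(1-x)x^k$, and the case $k=0$ follows by normalization. This proves the claim.

The factorial now follows from the lack of memory of the exponential law. As $\Gamma$ rises, the two end heights shrink at unit speed and the $k-1$ inner ones at speed 2. The first step thus occurs after an exponential interval of rate $2kc$. Independently of this interval, it is single with probability $1/k$, and the surviving heights are then again independent exponentials of rate $c$. Repeating the argument gives
\begin{equation}\label{fact}
P(\mathcal A_k(\Gamma))=\frac{(1-x)x^k}{k!}.
\end{equation}
Given $\mathcal A_k(\Gamma)$, the last surviving height, which is $D=|f(\ell)|$, is exponential with rate $c$ and independent of the first interval.

Bridges are reached by letting $D\to0$. By the stability shown above and dominated convergence, the density of $D$ at $0^+$ on any of our events $\mathcal A$ equals
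\begin{equation}\label{bridge}
2r\int_0^\infty\frac{e^{-r\ell}}{\sqrt{2\pi\ell}}\,P^{\rm br}_\ell(\mathcal A)\,d\ell,
\end{equation}
where $P_\ell^{\rm br}$ is the law of the bridge of length $\ell$.

To prove (III), take $\kappa=1$. We have $m\ge k$ exactly when $\mathcal A_k(\Gamma)$ holds on an interval of levels. On a grid of mesh $\epsilon$, consider the events that $\mathcal A_k$ holds at a given grid point and ends before the next one. They are disjoint, and they exhaust $\{m\ge k\}$ as $\epsilon\to0$. Each has the probability (\ref{fact}) multiplied by $1-e^{-2kc\epsilon}$. The function $c(1-x)x^k$ is bounded and decays exponentially in $\Gamma$, so the Riemann sums converge. The density of $D$ on $\{m\ge k\}$ is therefore
\begin{equation}\label{joint}
\frac1{(k-1)!}\int_0^\infty2c^2(1-x)x^k\,e^{-cD}\,d\Gamma .
\end{equation}
By scaling, the law of $m$ does not depend on $\ell$. Integrating over $D$, with $c^2=1/(1-x^2)$ and $|d\Gamma|=c\,dx/2x$, gives Eq.~(\ref{all}). At $D=0$, expression (\ref{bridge}) reduces to $P^{\rm br}(m\ge k)$. Since $2c^2(1-x)x=\sech^2\Gamma$, the substitution $u=\tanh\Gamma$ gives Eq.~(\ref{tr}). Both tails tend to zero, so $m$ is finite, as promised.

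To prove (II), note that a path of unit length at level $\Gamma_0$ rescales to one of length $\tau$ at level $1/2$. Then $x=\sech\kappa$ is the Laplace transform of the density of the exit time $\Theta$ from $(-1,1)$, and Eq.~(\ref{geo}) is the law of the corresponding renewal count at an exponential time. For all samples and for transparent ones, respectively, Eqs.~(\ref{fact}) and (\ref{bridge}) give
\begin{align}
\int_0^\infty e^{-r\tau}\,\Pi_k\,d\tau&=\frac{1-x}{r}\,\frac{x^k}{k!},\label{L1}\\
\int_0^\infty\frac{e^{-r\tau}}{\sqrt{2\pi\tau}}\,\Pi_k\,d\tau&=\frac{\tanh(\kappa/2)}{\kappa}\,\frac{x^k}{k!}.\label{L2}
\end{align}
The probabilities are continuous in $\tau$, because a fixed level is almost surely not a corner. Uniqueness of the Laplace transform now yields Eq.~(\ref{main}).

Finally we locate the optimal order. Let $r_n=(2n+1)^2\pi^2/8$ and $\tilde r=r+r_0$. The product formulas for $\cosh$ and for $\pi$ give
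\[
x=\prod_{n\ge0}\frac{r_n}{r+r_n}=\frac{\pi}{2\tilde r}\,\langle e^{-\tilde rX}\rangle .
\]
Here $X$ is a sum of independent exponentials of rates $r_n-r_0$, $n\ge1$, and has mean $2/\pi^2$. So $\Theta$ has the density $\frac\pi2e^{-r_0\tau}P(X\le\tau)$. Integrating it, we find
\[
P(\Theta>\tau)=\tfrac4\pi\,e^{-r_0\tau}P(X_0\le\tau),
\]
where $X_0=\max(X-X',0)$ and $X'$ is an independent exponential of rate $r_0$. The prefactor $(1-x)/r$ in Eq.~(\ref{L1}) is the transform of this function, and equals $(4/\pi\tilde r)\langle e^{-\tilde rX_0}\rangle$. In Eq.~(\ref{L2}) we have instead
\[
\frac{\tanh(\kappa/2)}{\kappa}=\sum_{n\ge0}\frac2{r+4r_n}=\frac2\pi\,\langle e^{-\tilde rX_0}\rangle,
\]
where $X_0$ now denotes a mixture of exponentials, of mean $\frac2\pi(1-\frac2\pi)$. All these means are below $1/4$.

Let $X_1,X_2,\dots$ be independent copies of $X$, independent of $X_0$, and put
\[
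Y_k=\max\{0,\,1-(X_0+\dots+X_k)/\tau\}.
\]
Both transforms can then be inverted exactly:
\begin{equation}\label{explicit}
\Pi_k=C\,e^{-\pi^2\tau/8}\,\frac{K^{2k}}{k!\,k'!}\,A_k,\qquad A_k=\langle Y_k^{k'}\rangle .
\end{equation}
For all samples $k'=k$ and $C=4/\pi$. For transparent ones $k'=k-1$ and $C=2/K$, with the convention $0^0=0$.

The variables $Y_k$ decrease with $k$, with mean decrements below $1/(4\tau)$, and $\langle1-Y_k\rangle\le(k+1)/(4\tau)$. It follows that
\[
0\le A_k-A_{k+1}\le\frac{k+1}{2\tau},\qquad A_k\ge1-\frac{k(k+1)}{4\tau}.
\]
For $k\ge K$ we get $\Pi_{k+1}/\Pi_k\le K^2/[k(k+1)]<1$. For $k\le K-2$ we have $A_k>1-\pi/8$, so that $A_{k+1}/A_k>1-2(k+1)/K^2$ and
\[
\frac{\Pi_{k+1}}{\Pi_k}>\frac{K^2-2(k+1)}{(k+1)^2}>1 .
\]
This proves Eq.~(\ref{opt}) and completes the proof.

The result has a simple physical reading. At $\nu_0$ the field envelopes are $e^{\pm V_j/2}$, so the walls are cavities and the domains are the mirrors between them. Their number in the window has mean $\tau+O(1)$, and it is this number that is linear in the length. If two cavities couple to each other more strongly than the outermost cavities leak, they split into a doublet. This is the reduction by two seen in Ref.~\cite{Gh1}. A single band survives only if the cavities are removed one by one through the faces of the sample, which has probability $1/k!$. This factor turns the linear count into a square-root optimum.

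Our statements are limit theorems, and their range should be kept in mind. Equation~(\ref{opt}) holds at every fixed $\tau$, but we have not proved it for fixed $\Delta$ and $N\to\infty$. The proof also neglects terms of order $\ln N$ against $\Lambda$. The samples of Ref.~\cite{Gh1} have $\Lambda\lesssim16$ and $\ln N\approx7$, so we exclude the extrapolation of Eq.~(\ref{old}) and make no claim about its fit at those lengths. Stacks with random optical thicknesses are not covered.

In conclusion, we have obtained the distribution of the necklace order in long random quarter-wave superlattices. At prescribed bandwidth the optimal order is $\sqrt{\pi\tau/2}$ to within two, which gives Pendry's square-root scaling an exact prefactor in this system. Without that constraint the order converges to a universal law with a factorial tail, even among transparent samples. Both predictions refer directly to the transmitted intensity and phase.

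\end{document}
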